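\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Ann}{{\rm Ann}}
\newcommand{\End}{{\rm End}}
\newcommand{\DEnd}{{\rm DEnd}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Ser}{{\rm Ser}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Lie}{{\rm Lie}\,}
\newcommand{\gfd}{{\rm gfd}\,}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak g}
\newcommand{\vv}{\mathfrak v}
\newcommand{\HH}{\mathbb H}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\YY}{\mathcal Y}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
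\newtheorem{remark}[definition]{Remark}

\begin{document}

\centerline{\bf Double centralisers and annihilator ideals of}
\centerline{\bf spin Young permutation modules}

\bigskip

\centerline{Claude. Autonomous unpublished manuscript}

\section*{Abstract}

We prove Sergeev duality for the queer supergroup $Q(n)$, in all tensor degrees, in odd characteristic $p\geq 2n-1$. Equivalently, the sum of the spin Young permutation modules with at most $n$ parts has the double centraliser property. This is the multilinear case of a first fundamental theorem: the polynomial invariants of vectors and covectors are generated by the even and odd contractions. For $p>2n$ we also prove the second fundamental theorem. The results hold over commutative rings in which the smaller primes are invertible, and the annihilator ideals commute with base change. Duality fails when $p\leq n$. The proofs use local cohomology along the nilpotent orbits of odd elements.

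\section{Introduction}

Let $P$ be a module over a ring $\mathcal S$. Write $\Ann_{\mathcal S}(P)$ for its annihilator and $\DEnd_{\mathcal S}(P)$ for the ring of additive maps $P\to P$ that commute with all $\mathcal S$-endomorphisms. The action embeds $\mathcal S/\Ann_{\mathcal S}(P)$ in $\DEnd_{\mathcal S}(P)$. In the terminology of \cite{D}, $P$ has the double centraliser property when this embedding is onto.

The basic example is a tensor power of an $n$-dimensional space. As a module for the symmetric group it is a sum of Young permutation modules with at most $n$ parts. De Concini and Procesi \cite{DP} established the property for it, and found the annihilator, in every characteristic. Donkin \cite{D} extended this to a large class of Young permutation modules, including those of \cite{BDM}, and showed that their annihilators commute with base change. Over a field his proof rests on tilting modules for Schur algebras.

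Our subject is the same problem for spin representations. Let $F$ be an algebraically closed field of odd characteristic $p$, let $U=F^n$, and let $V=U\oplus\bar U$, where $\bar U$ is an odd copy of $U$. Define $J:V\to V$ by $Ju=\bar u$, $J\bar u=-u$. The automorphisms of $(V,J)$ form the supergroup $G=Q(n)$. Its even subgroup is $G_0=\GL(U)$, and the odd part $\g_1$ of its Lie superalgebra is a copy of $\gl(U)$. An element $\xi\in\g_1$ acts by
$$d_\xi(u)=\overline{\xi u},\qquad d_\xi(\bar u)=\xi u,$$
so $d_\xi^2$ is the action of $\xi^2\in\Lie G_0$. A $G$-module is a rational $G_0$-supermodule with a compatible action of the Lie superalgebra \cite{M}. Its invariants are the $G_0$-invariants killed by $\g_1$. We allow odd homomorphisms as well as even ones.

The Sergeev algebra $\Ser_r$ is the semidirect product of $\Sym(r)$ and the Clifford algebra on anticommuting generators $c_1,\ldots,c_r$ of square $-1$. It acts on $V^{\otimes r}$, with $c_i$ acting as $J$ in position $i$. The weight spaces of $V^{\otimes r}$ are the spin Young permutation modules $\Ser_r\otimes_{F\Sym(\alpha)}F$, for the compositions $\alpha$ of $r$ with at most $n$ parts. We have a homomorphism
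$$\Phi_r:\Ser_r\to\End_G(V^{\otimes r}).$$
In characteristic $0$, Sergeev \cite{S1} proved that $\Phi_r$ is onto and determined its kernel. Brundan and Kleshchev \cite{BK} developed the theory in characteristic $p$, and obtained the duality for $r\leq n$. As far as we know, no case with $n\geq2$ and $r$ unrestricted has been proved in positive characteristic. The method of \cite{D} does not apply, since the Schur superalgebras of $Q(n)$ are not quasi-hereditary in general. Nor should one expect a characteristic-free statement: for $\GL(m|n)$, Coulembier, Etingof, Kleshchev and Ostrik \cite{CEKO} found invariants that do not come from the symmetric group.

It is convenient to treat all polynomial invariants at once. Fix $a,b\geq1$ and form the supersymmetric algebra
$$R=R(n)=S(V^{\oplus a})\otimes S((V^*)^{\oplus b}).$$
Let $u_{is},\bar u_{is}$ ($1\leq s\leq n$) be the standard basis of the $i$th copy of $V$. Let $w_{js},\bar w_{js}$ be the dual basis of the $j$th copy of $V^*$, with signs chosen so that the contractions
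$$x_{ij}=\sum_s(w_{js}u_{is}+\bar w_{js}\bar u_{is}),\qquad
\theta_{ij}=\sum_s(w_{js}\bar u_{is}+\bar w_{js}u_{is})$$
are invariant. Let $A$ be the free supercommutative algebra on even symbols $x_{ij}$ and odd symbols $\theta_{ij}$, all of degree $1$. We have the homomorphism $\phi:A\to R^G$, and we grade $R$ by the degree in the $u$ and $\bar u$. Put
$$\delta(n)=(n+1)(n+2)/2.$$

\begin{theorem}
(i) If $p\geq2n-1$ then $\phi:A\to R^G$ is surjective.

(ii) If $p>2n$ then the kernel of $\phi$ is generated by its component of degree $\delta(n)$.
\end{theorem}

In characteristic $0$ these fundamental theorems are due to Sergeev \cite{S2}. For a strict partition $\lambda$ with $\ell(\lambda)$ parts, let $g_\lambda$ be the number of standard shifted tableaux of shape $\lambda$.

\begin{theorem}
Let $B$ be a commutative ring in which $2$ and $(2n-2)!$ are invertible. The following hold over $B$, for every $r$.

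(i) The map $\Phi_r$ is surjective, and $V^{\otimes r}$ has the double centraliser property as a $\Ser_r$-module.

(ii) The double centraliser and the annihilator of $V^{\otimes r}$ commute with base change. They are free $B$-modules of ranks
$$\sum_{\ell(\lambda)\leq n}2^{2r-\ell(\lambda)}g_\lambda^2\qquad\hbox{and}\qquad\sum_{\ell(\lambda)>n}2^{2r-\ell(\lambda)}g_\lambda^2,$$
where $\lambda$ runs over strict partitions of $r$.

(iii) If $(2n)!$ is invertible and $r\geq\delta(n)$, then $\ker\Phi_r$ is generated as a two-sided ideal by $\ker\Phi_{\delta(n)}\subseteq\Ser_{\delta(n)}$.
\end{theorem}

The point is that the bounds on $p$ do not depend on $r$, $a$ or $b$. Some bound is needed, since duality fails for $p\leq n$ (Proposition 8.1). We do not settle the range $n<p\leq2n-3$.

The proof is by induction on $n$, and the problem is to control the invariants that vanish on restriction to $Q(n-1)$. In Part I we show that they form a quotient of the $A$-module $R^{G_0}$. To do so we regard $R$ as a curved complex on $\g_1$ and compute with supports in the nilpotent cone. Each non-zero orbit contributes only in negative degrees, and the bound on $p$ ensures this for the classes involving Frobenius twists. In Part II we bound the degrees of the generators and relations of $R^{G_0}$, deduce the two theorems, and give the counterexample.

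Several ingredients are familiar. The complex on $\g_1$ is that of relative cohomology \cite{BKN}, and the homology of $d_\xi$ is the Duflo--Serganova functor \cite{DS}, studied in characteristic $p$ in \cite{Z}. Our use of curved complexes and direct sum totalisation follows \cite{Po}. Estimating local cohomology by weights, one stratum at a time, is the method of \cite{T}. Lemma 5.3 uses the geometric technique of Kempf, Lascoux and Weyman \cite{W}. The passage to rings is modelled on \cite[Section 3]{D}.

\bigskip\bigskip

\centerline{\bf\LARGE Part I: Local Cohomology}

\section{Curved sheaves and cohomology with supports}

Let $\tilde K$ be a linear algebraic group and $\chi:\tilde K\to\Gm$ a surjective character with smooth kernel $K$. The $K$-invariants of a $\tilde K$-module are graded by the powers of $\chi$. A map \emph{of degree $e$} is a $K$-equivariant map that transforms by $\chi^e$.

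Suppose that $\tilde K$ acts on a variety $S$. Let $z\in F[S]\otimes\Lie K$ be a $K$-invariant element of degree $2$ whose vector field on $S$ is zero. Then $z$ acts on every equivariant quasi-coherent sheaf as an $\OO_S$-linear map of degree $2$.

\begin{definition}
A curved sheaf is a $\mathbb Z/2$-graded, $\tilde K$-equivariant quasi-coherent sheaf $\MM$ with an odd $\OO_S$-linear endomorphism $d$ of degree $1$ such that $d^2=z$. It is contractible if $dh+hd=1$ for some odd $\OO_S$-linear $h$ of degree $-1$. When $S$ is a point we speak of curved modules.
\end{definition}

Curved sheaves form a Grothendieck category. It has tensor products, and a tensor product with a contractible factor is contractible. The functor that forgets $d$ has the exact left adjoint $\MM\mapsto\MM\oplus e\MM$, where $d(m)=em$ and $d(em)=zm$. Up to a shift this is also its right adjoint. In particular, injective curved sheaves are injective as equivariant sheaves.

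The $K$-invariant sections of a curved sheaf form a complex, because $z$ kills them. Let $Z\subseteq S$ be stable and locally closed, and let $\mathcal J^\bullet$ be an injective resolution of $\MM$. We define $\HH^\bullet_Z(S,\MM)$ to be the cohomology of the total complex of $\Gamma_Z(S,\mathcal J^\bullet)^K$, \emph{formed with direct sums}. The subscript is omitted when $Z=S$. We write $H^q_{K,Z}(S,\MM)$ for ordinary equivariant cohomology with supports. This is a graded vector space.

\begin{lemma}
(i) There is a convergent spectral sequence
$$E_1^{j,q}=H^q_{K,Z}(S,\MM)_j\ \Rightarrow\ \HH_Z^{j+q}(S,\MM).$$
Any resolution by curved sheaves acyclic for $H^\bullet_{K,Z}$ computes $\HH^\bullet_Z$.

(ii) A short exact sequence of curved sheaves, or a closed stable subset of $Z$, gives rise to a long exact sequence. Also $\HH^\bullet_Z$ commutes with filtered colimits.

(iii) If $\MM$ is contractible then $\HH^\bullet_Z(S,\MM)=0$.

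(iv) Suppose that $S$ and $Z$ are smooth and that $\MM$ is locally free. Let $N$ be the normal bundle of $Z$, of rank $c$. Then $\HH^i_Z(S,\MM)$ is $\HH^{i-c}$ of the local cohomology sheaf $\mathcal H^c_Z(\MM)$. This sheaf has an exhaustive increasing filtration whose sections are the curved sheaves
$$\det N\otimes\Gamma^j(N)\otimes\MM|_Z,\qquad j\geq0,$$
where $\Gamma^j$ denotes the divided power.
\end{lemma}

\begin{proof}
(i) Filter by the degree $j$. The filtration is exhaustive, and in total degree $i$ only the degrees $j\leq i$ occur, so the spectral sequence converges. Comparison of $E_1$ terms gives the second statement.

(ii) An injective equivariant sheaf is a summand of one coinduced from an injective, hence flasque, quasi-coherent sheaf. So in both cases we have a short exact sequence of double complexes. The statement on colimits follows from (i).

(iii) The map $m\mapsto hdm+ehm$ makes $\MM$ a summand of $\MM\oplus e\MM$. The latter is resolved by curved sheaves $\mathcal J\oplus e\mathcal J$, with $\mathcal J$ injective, and the resulting total complex is the cone of an identity map.

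(iv) Work on an open set in which $Z$ is closed. The only non-zero local cohomology sheaf is $\mathcal H^c_Z(\OO)\otimes\MM$. Filter its first factor by the annihilators of the powers of the ideal of $Z$.
\end{proof}

By (i), a comparison map that is an isomorphism on equivariant cohomology is an isomorphism on $\HH$. We shall use this for \'etale excision, for direct image along a closed immersion, for induction (including Shapiro's lemma), and for restriction from a connected group to a Borel subgroup.

\begin{example}\rm
Take $S=\g_1$, $\tilde K=G_0\times\Gm$ and $z=\xi^2$, where linear functions on $\g_1$ have degree $1$. A $G$-module $M$ gives a curved sheaf $\LL(M)=\OO\otimes M$, whose operator at the point $\xi$ is $d_\xi$. We abbreviate $\HH^i_Z(\g_1,\LL(M))$ to $\HH^i_Z(M)$. Sections of $\LL(M)$ have non-negative degrees, so
$$\HH^0_{\g_1}(M)=\ker\big(M^{G_0}\to(\g_1^*\otimes M)^{G_0}\big)=M^G.$$
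The algebra $A$ acts on $R$ by $G$-endomorphisms. Hence each $\HH^i_Z(R)$ is an $A$-module, and the filtrations and spectral sequences below are compatible with $A$. They also respect the decomposition of $R$ into finite dimensional bihomogeneous components.
\end{example}

\section{Nilpotent orbits}

Throughout this section $p\geq2n-1$. Since $p$ is odd, this implies $p>n$.

For a module $X$ over a product $L$ of general linear groups, let $\gfd X$ be its good filtration dimension. We have $H^q(L,X)=0$ for $q>\gfd X$. Also $\gfd(X\otimes X')\leq\gfd X+\gfd X'$, and $\gfd X$ is at most the largest value taken on a composition factor; see \cite{FP} and \cite[II.4]{J}. Tensor products of symmetric and exterior powers of $U$ and $U^*$ have good filtrations, so $\gfd R=0$ over $G_0$. The first bound in the next lemma is essentially due to Parker \cite{Pa}.

\begin{lemma}
Let $e\leq p$, and let $X$ or $X^*$ be a polynomial $\GL_e$-module of degree $r$. Then $\gfd X\leq(e-1)r/p$. If all entries of all weights are at most $f$ in absolute value, and $e+f-2<p$, then $\gfd X=0$.
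\end{lemma}

\begin{proof}
By \cite[II.6.20]{J}, the simple module of highest weight $\lambda$ and its dual both have good filtration dimension at most
$$\sum_{i<j}\lfloor(\lambda_i-\lambda_j+j-i-1)/p\rfloor.$$
This gives the second statement. The $p$ numbers $\lfloor(\lambda_i+s)/p\rfloor$, $0\leq s<p$, are non-decreasing and have sum $\lambda_i$. Hence, for a partition $\lambda$, the terms with given $i$ have sum at most $(e-i)\lambda_i/p$. This gives the first statement.
\end{proof}

The cohomology of a vector group $\vv$ is, as a $\GL(\vv)$-module,
$$H^\bullet(\vv,F)=\Lambda(\vv^*)\otimes\bigotimes_{i\geq1}\Lambda(\vv^{*(i)})\otimes S(\vv^{*(i)}).\eqno(1)$$
Here $(i)$ denotes the Frobenius twist, the exterior generators have cohomological degree $1$, and the symmetric generators have cohomological degree $2$ \cite[I.4.27]{J}.

Let $\xi\in\g_1$ be nilpotent. Its centraliser $H$ in $G_0$ is the unit group of an algebra, and so is smooth and connected. Let $\tilde H$ be its stabiliser in $G_0\times\Gm$. Curved sheaves on the orbit of $\xi$ are the same as curved $\tilde H$-modules. We write $\HH^\bullet(H,W)$ for the cohomology of such a module $W$.

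Choose a grading of $U$ by real numbers for which $\xi$ has weight $1$. Adding the resulting weight to the $\Gm$-degree gives a real cocharacter of $\tilde H$. We call the weights of this cocharacter \emph{degrees}. On $H$-invariants they agree with the degrees of Section 2. An element of $\Lie H$ of weight $\omega$ has degree $\omega$, and a normal vector to the orbit of weight $\omega$ has degree $\omega-1$.

\begin{lemma}
Let $\xi\neq0$ be nilpotent and let $W$ be a finite dimensional curved $\tilde H$-module.

(i) If $\xi^2\neq0$ then $\HH^\bullet(H,W)=0$.

(ii) If $\xi^2=0$ then there is a convergent spectral sequence
$$H^q(H,\ker d/{\rm im}\,d)_j\ \Rightarrow\ \HH^{q+j}(H,W).$$
\end{lemma}

\begin{proof}
Let $\xi$ have $s$ Jordan blocks. Then $s\leq n-1$, so $\gamma=p/2s>1$.

We first choose the grading. Give the Jordan basis of a block of size $\ell$ the weights $-(\ell-1)/2,\ldots,(\ell-1)/2$. Then $\Lie H$ has non-negative weights, and its part of weight $0$ is a Levi subalgebra. Shift each block by a small generic amount. The part of $H$ of non-negative weight is now a Borel subgroup $B=T\ltimes B_u$, where $T$ scales the blocks. The real numbers congruent modulo $\mathbb Z$ to a weight of $U$ form a set which is order-isomorphic to $\frac1s\mathbb Z$, by a map commuting with translation by $1$. Apply this map to the weights. The element $\xi$ still has weight $1$, and all weights of $\Lie B_u$ are now at least $1/s$. We may compute with $\tilde B=\tilde T\ltimes B_u$ in place of $\tilde H$.

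Let $Z=\{\exp(t\xi^2)\}$, a central subgroup of $B_u$ which is trivial if $\xi^2=0$. Let $\bar B$ be either $B_u$ or $B_u/Z$. It has a $\tilde T$-stable central series with factors $\mathbb G_a$, each of degree at least $1/s$. By (1), all but one of the generators of the cohomology of each factor have cohomological degree at most $2$ and degree at most $-p/s$. Hence
$$H^q(\bar B,F)\hbox{ lies in degrees}\leq-\gamma(q-\dim\bar B).\eqno(2)$$
By Lemma 2.2(i) there is therefore a constant $c_0$ with the following property: if a curved $\tilde B$-module $W'$ lies in degrees at most $e$, then $\HH^i(B,W')=0$ for $i>e+c_0$.

Let $J^\bullet$ be the minimal injective resolution of $F$ over $\tilde B/Z$. The module $J^q$ is induced from the $\tilde TZ$-module $H^q(B_u/Z,F)$, so it also satisfies the bound (2). We regard it as a curved module with $d=0$.

(ii) Here $Z=1$. The double complex $(W\otimes J^\bullet)^B$ computes $\HH^\bullet(B,W)$. By (2) it has only finitely many non-zero terms in each total degree. Taking first the homology of $d$ gives the spectral sequence.

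(i) We claim that $\HH^\bullet(TZ,W')=0$ for every curved module $W'$. Let $E$ have basis $e_0,e_1,e_2$, in degrees $0,-1,-2$, with $de_2=e_1$, $de_1=e_0$ and $de_0=0$. Let $T$ act trivially, and let $\exp(t\xi^2)$ fix $e_0,e_1$ and send $e_2$ to $e_2+te_0$. Then $E$ is a curved module, and both $\langle e_0,e_1\rangle$ and $E/\langle e_0\rangle$ are contractible. So the map $W'\to W'\otimes E$ given by $e_0$ induces both zero and an isomorphism on $\HH^\bullet$. This proves the claim.

By Shapiro's lemma, $\HH^\bullet(B,W\otimes J^q)=0$ for all $q$. If $\Omega^q\subseteq J^q$ is the $q$th cosyzygy, it follows that
$$\HH^i(B,W)\cong\HH^{i-q}(B,W\otimes\Omega^q).$$
The right side vanishes when $i-q>c_1-\gamma q$, for a constant $c_1$ independent of $q$. As $\gamma>1$, this holds for large $q$.
\end{proof}

\begin{lemma}
Let $O$ be the orbit of an element $\xi$ of rank $m\geq1$ with $\xi^2=0$. Then $\HH^i_O(R)=0$ for $i>-m^2$. If $m=1$, then $\HH^{-1}_O(R)$ has a finite filtration by $A$-submodules whose sections are quotients of $R(n-2)^{\GL_{n-2}}$.
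\end{lemma}

\begin{proof}
Write $U=I^+\oplus U''\oplus I^-$, where $\xi$ kills $I^+\oplus U''$ and maps $I^-$ isomorphically onto $I=I^+$. Give the three summands the weights $1/2,0,-1/2$, and put $n''=n-2m$. Then $H$ has Levi subgroup $L=\GL(I)\times\GL(U'')$. Its unipotent radical is a central extension of the vector group $\vv_1\oplus\vv_2$ by the vector group $\vv_3$, where
$$\vv_1=\Hom(U'',I),\qquad\vv_2=\Hom(I,U''),\qquad\vv_3=\End(I).$$
These have degrees $1/2$, $1/2$ and $1$.

The trace form identifies the normal space $N$ with the dual of $\Lie H$. Thus $O$ has codimension $c=\dim H$, and $N$ lies in degrees at most $-1$. Also $\det N$ is a trivial $L$-module of degree $-c-mn''-m^2$.

Let $R_\xi$ be the homology of $d_\xi$ on $R$. Apply Lemma 2.2(iv), Lemma 3.2(ii), the filtration of the coefficients by degree, and the Lyndon--Hochschild--Serre spectral sequences. We find that $\HH^\bullet_O(R)$ is built from subquotients of the groups
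$$H^q\big(L,\ \det N\otimes\Gamma^j(N)\otimes R_\xi\otimes H^\bullet(\vv_1,F)\otimes H^\bullet(\vv_2,F)\otimes H^\bullet(\vv_3,F)\big).\eqno(3)$$
Define the \emph{height} of a homogeneous tensor factor to be the sum of its degree, its cohomological degree and its good filtration dimension. A homogeneous term of (3) contributes to $\HH^i_O(R)$ only if $i$ is at most $c$ plus the sum of the heights of its factors. We estimate these heights, using Lemma 3.1.

(a) The $L$-module $N$ is a sum of spaces of homomorphisms between spaces of dimension at most $n$. So $\Gamma^j(N)$ has height at most $-j+(2n-2)j/p$. This is negative unless $j=0$.

(b) As a complex, $V$ is the sum of $V''=U''\oplus\bar U''$, with zero differential, and of $I^-\to\bar I^+$ and $\bar I^-\to I^+$. The symmetric algebra of the last summand is a Koszul complex, with homology $F$. That of the middle summand is a de Rham complex. By the Cartier isomorphism \cite[Theorem 7.2]{K} its homology is $S(I)^{(1)}\otimes\Lambda(I)^{(1)}$, with generators in degrees $-p/2$ and $1-p/2$. The same holds for $V^*$, with $I^*$ in place of $I$.

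Hence $R_\xi$ is the tensor product of $R(n'')$, which has height $0$, and of twisted symmetric and exterior algebras on $I$ and $I^*$. A twisted $e$th power has height at most
$$e(1-p/2)+e(m-1)=e(m-p/2).$$
This is negative for $e>0$, since $2m\leq n<p$.

(c) The untwisted exterior powers in (1) have good filtrations. So $\Lambda^e(\vv_1^*)$ and $\Lambda^e(\vv_2^*)$ have height $e/2\leq mn''/2$, and $\Lambda^e(\vv_3^*)$ has height $0$.

(d) Let $\vv$ be one of $\vv_1,\vv_2,\vv_3$. Say it has degree $\omega$ and consists of the maps between spaces of dimensions $\alpha$ and $\beta$. For $i\geq1$, the height of $\Lambda^e(\vv^{*(i)})$ or $S^e(\vv^{*(i)})$ is at most
$$2e+(\alpha+\beta-2)ep^{i-1}-\omega ep^i\ \leq\ ep^{i-1}(\alpha+\beta-p\omega).$$
This is negative for $e>0$. Indeed $\alpha+\beta=n-m<p/2$ for $\vv_1$ and $\vv_2$, while $\alpha+\beta=2m<p$ for $\vv_3$.

Adding, we get $i\leq(-mn''-m^2)+mn''=-m^2$. Equality requires that $q=j=0$, that no twisted factor occurs, and that the top exterior powers of $\vv_1^*$ and $\vv_2^*$ occur. The product of these two top powers is a trivial $L$-module. For $m=1$ the remaining factor $\Lambda(\vv_3^*)$ is two-dimensional and trivial, so the terms of total degree $-1$ are two copies of $R(n-2)^{\GL_{n-2}}$. There are no terms of larger total degree, so these consist of permanent cycles. This gives the last assertion.
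\end{proof}

Let $\NN\subseteq\g_1$ be the nilpotent cone, and put
$$C=R^{G_0},\qquad C_1=(\gl(U)\otimes R)^{G_0}.$$

\begin{proposition}
There is a surjection of graded $A$-modules $\tau:C\to\HH^0_\NN(R)$. If $p>2n$, its kernel has a finite filtration whose sections are quotients of $C_1$ or (for $n\geq2$) of $R(n-2)^{\GL_{n-2}}$.
\end{proposition}

\begin{proof}
Apply Lemma 2.2(iv) at the origin, where $d=0$. The $j$th section contributes $H^q(G_0,\Gamma^j(\gl(U))\otimes R)$ in total degree $q-j$. This group vanishes for $q>(2n-2)j/p$, by Lemma 3.1. So the section $j=0$ contributes $C$ in degree $0$, and all others contribute in negative degrees. We obtain a surjection $C\to\HH^0_{\{0\}}(R)$.

Suppose that $p>2n$. For $j<p$ the module $\Gamma^j(\gl(U))$ is a summand of a tensor power, so only $q=0$ occurs. For $j\geq p$ we have $q\leq(p-3)j/p\leq j-3$. Thus the only contribution in degree $-1$ is $C_1$, and the kernel of our surjection is a quotient of $C_1$.

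There are finitely many non-zero nilpotent orbits. Those with $\xi^2\neq0$ contribute nothing, by Lemmas 2.2(iv) and 3.2(i), and Lemma 3.3 deals with the others. Hence $\HH^0_{\NN\setminus\{0\}}(R)=0$. Moreover $\HH^{-1}_{\NN\setminus\{0\}}(R)$ is a quotient of $\HH^{-1}_O(R)$, for the orbit $O$ of rank one, and is zero if $n=1$. The result follows from the exact sequence
$$\HH^{-1}_{\NN\setminus\{0\}}(R)\to\HH^0_{\{0\}}(R)\to\HH^0_\NN(R)\to\HH^0_{\NN\setminus\{0\}}(R).\qedhere$$
\end{proof}

\section{Restriction to $Q(n-1)$}

Let $\rho:R(n)\to R(n-1)$ be the homomorphism that kills all $u_{in}$, $\bar u_{in}$, $w_{jn}$ and $\bar w_{jn}$. It takes invariants of $Q(n)$ to invariants of $Q(n-1)$, and it commutes with $\phi$. Let $I_\rho$ be the kernel of $\rho$ on $R^G$.

\begin{proposition}
The natural map $\HH^0_\NN(R)\to R^G$ has image $I_\rho$, and the resulting surjection onto $I_\rho$ is split as a map of graded $A$-modules.
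\end{proposition}

\begin{proof}
Let $Y$ be the largest $G$-submodule of $S(V^{\oplus a})$ all of whose weights have positive last entry. It is an ideal, so $\YY=Y\otimes S((V^*)^{\oplus b})$ is a $G$-stable ideal of $R$.

We have $\YY^G=I_\rho$. Indeed, $\rho$ kills $\YY$. Conversely, a homogeneous invariant $f$ may be viewed as a $G$-homomorphism from the dual of a component of $S((V^*)^{\oplus b})$ to $S(V^{\oplus a})$. If its image has a weight $\mu$ with $\mu_n=0$, then $f$ has a non-zero term of weight $(\mu,-\mu)$, and so $\rho(f)\neq0$.

We claim that
$$\HH^\bullet_{\g_1\setminus\NN}(\YY)=0.\eqno(1)$$
It suffices to treat the stratum $Z_m$ on which $\xi^n$ has rank $m$, for $m\geq1$. Write $U=U''\oplus I$, where $I$ is spanned by the last $m$ basis vectors, and put $L=\GL(U'')\times\GL(I)$. Let $S$ be the variety of pairs $(\xi'',\xi_I)$ such that $\xi_I$ is invertible and has no eigenvalue in common with $\xi''$. The map $G_0\times^LS\to\g_1$ is \'etale. By the Fitting decomposition it is bijective, hence an isomorphism, over $Z_m$. So we may compute on $S$, with the group $L$ and the corresponding supports.

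The centre of $\GL(I)$ acts trivially on $S$, so only its invariants in $\YY$ contribute. Its weights on $Y$ are positive. The invariants are therefore a sum of curved sheaves, each having a tensor factor
$$\MM=\OO_S\otimes S^e\big((I^*\oplus\bar I^*)^{\oplus b}\big)\qquad\hbox{with }e>0.$$
Let $\MM_t$ be the part of $\MM$ of exterior degree $t$. Then $d=\kappa+\partial$, where $\kappa$ lowers $t$ by one and $\partial$ raises it by one. As $\xi_I$ is invertible and $e>0$, the complex $(\MM,\kappa)$ is an exact Koszul complex. Put $\mathcal Z_t=\MM_t\cap\ker\kappa$. The curved subsheaves $\mathcal Z_t\oplus\bigoplus_{t'>t}\MM_{t'}$ form a finite filtration of $\MM$ with sections
$$\mathcal Z_t\oplus\MM_{t+1}/\mathcal Z_{t+1}.$$
These are contractible, a homotopy being given by the inverse of $\kappa$ on $\mathcal Z_t$. This proves (1).

By (1) we have $\HH^0_\NN(\YY)=\YY^G=I_\rho$. Thus the inclusion $I_\rho\to R^G$ factors $A$-linearly through $\HH^0_\NN(R)$.

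It remains to show that $\rho$ kills any invariant $f$ that comes from $\HH^0_\NN(R)$. Such an $f$ restricts to zero in $\HH^0_{\g_1\setminus\NN}(R)$. Restrict it further to the non-nilpotent matrices of rank one. These form the variety $G_0\times^{\GL_{n-1}\times\GL_1}S_0$, where $S_0=F^\times\xi_0$ and $\xi_0$ is the projection onto the last basis vector. So $f$ is zero in $\HH^0(S_0,\OO\otimes R)$, computed with the group $\GL_1$. Since $\rho\,d_{\xi_0}=0$, the map $\rho$ is a morphism of curved sheaves from $\OO\otimes R$ to $\OO\otimes R(n-1)$, where the latter has $d=0$ and trivial action of $\GL_1$. Its $\HH^0$ is $R(n-1)$, and so $\rho(f)=0$.
\end{proof}

\bigskip\bigskip

\centerline{\bf\LARGE Part II: Invariants, Sergeev algebras}
\centerline{\bf\LARGE and base change}

\section{Weights and the invariants of the even subgroup}

From now on the \emph{weight} of an element of $R$ or $A$ is its multidegree $\lambda=(\lambda_1,\ldots,\lambda_a)$ with respect to the $a$ copies of $V$. The group $\Sym(a)$ permutes these copies. Let $E_{ii'}$ be the odd derivation of $R$ that maps the copy $i'$ to the copy $i$ by $J$, and kills the other generators. It supercommutes with the action of $G$. It also acts on $A$, compatibly with $\phi$, by $x_{i'j}\mapsto\theta_{ij}$ and $\theta_{i'j}\mapsto-x_{ij}$. For $i\neq i'$ we have
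$$E_{ii'}E_{i'i}+E_{i'i}E_{ii'}=-(\lambda_i+\lambda_{i'})\quad\hbox{in weight }\lambda.\eqno(1)$$

By a \emph{polarised space of degree $r$} we mean a superspace graded by compositions of $r$ into $a$ parts, with an action of $\Sym(a)$ permuting the weights and with operators $E_{ii'}$, shifting weights by $\epsilon_i-\epsilon_{i'}$, that satisfy (1). The homogeneous components of the kernel and cokernel of $\phi$ are examples. So are those of $\Tor^A_t(C,F)$ and $\Tor^A_t(C_1,F)$, as one sees from the bar complex.

\begin{lemma}
Let $X$ be a non-zero polarised space of degree $r$.

(i) If $p>n$ and every weight of $X$ has more than $n$ non-zero entries, then $r\geq\delta(n)$.

(ii) If $p>e$ and all entries of all weights of $X$ are at most $e$, then $r\leq e(e+1)/2$.
\end{lemma}

\begin{proof}
Choose a partition $\lambda$ that is maximal in the dominance order among the weights of $X$. Suppose that $\lambda_i=\lambda_{i+1}$. Then neither of $\lambda\pm(\epsilon_i-\epsilon_{i+1})$ is a weight. So $E_{i,i+1}$ and $E_{i+1,i}$ kill the $\lambda$ weight space, and (1) shows that $p$ divides $\lambda_i$. Thus repeated parts of $\lambda$ are multiples of $p$, as in the highest weight theory of \cite{BK}.

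In case (i), the $i$th smallest non-zero part is therefore at least $i$, for $i\leq n+1$. In case (ii), the non-zero parts are distinct and at most $e$.
\end{proof}

\begin{lemma}
If $p>n$ then $\phi$ is bijective in degrees less than $\delta(n)$.
\end{lemma}

\begin{proof}
First take $a=n$, and invert the determinant of the matrix $(u_{is})$. The elements $u_{is},\bar u_{is}$ and this inverse generate a copy of the regular module $F[G]$. The $x_{ij},\theta_{ij}$ are obtained from the $w_{js},\bar w_{js}$ by an invertible matrix over $F[G]$. So the localised ring is $F[G]\otimes A$, and its invariants are $A$. Hence $\phi$ is bijective when $a=n$.

For any $a$, it follows that $\phi$ is bijective in each weight with at most $n$ non-zero entries. Now apply Lemma 5.1(i) to its kernel and cokernel.
\end{proof}

We write $C_0=C$.

\begin{lemma}
Let $p>n$ and $c\in\{0,1\}$. Every entry of a weight of $\Tor^A_t(C_c,F)$ is at most $n+\max(t,c)$.
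\end{lemma}

\begin{proof}
By symmetry it is enough to consider the first entry. Let $X$ be the span of the $x_{1j}$ and $\theta_{1j}$, and write $A=S(X)\otimes A'$, where $A'$ is generated by the remaining symbols. The first entry of every weight of $A'$ is zero. By the change of rings spectral sequence we may therefore replace $A$ by $S(X)$.

We use the Koszul complex $\Lambda^\bullet(X)\otimes C_c$, where $\Lambda^t(X)$ means the antisymmetric tensors in the super sense. Filter it by the degree $l$ in the odd variables $\bar u_{1s}$, so that $0\leq l\leq n$. In the associated graded complex, $x_{1j}$ and $\theta_{1j}$ act as $\sum_sw_{js}u_{1s}$ and $\sum_s\bar w_{js}u_{1s}$. Identify the span of all the $w$ and $\bar w$ with $U^*\otimes X$. The graded complex is then a direct sum of complexes $\mathcal K^e$, $e\geq0$, with terms
$$\mathcal K^e_t=\big(\Lambda^t(X)\otimes S^{e-t}(U)\otimes T\otimes S(U^*\otimes X)\big)^{G_0},\qquad0\leq t\leq e.$$
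Here $T=\Lambda^l(U)\otimes S(V^{\oplus(a-1)})\otimes\gl(U)^{\otimes c}$, and the first entry of the weight is $e+l$. So it suffices to prove that
$$H_t(\mathcal K^e)=0\quad\hbox{ if }e>c\hbox{ and }t<e.\eqno(2)$$

Let $\mathbb P$ be the projective space of one-dimensional quotients of $U$, and let $\mathcal U$ be the kernel of $U\otimes\OO\to\OO(1)$. The Koszul complex with terms
$$\Lambda^t(X)\otimes\OO(e-t)\otimes T\otimes S(U^*\otimes X),\qquad t\geq0,\eqno(3)$$
resolves $\OO(e)\otimes T\otimes S(\mathcal U^*\otimes X)$. It is finite in each total degree in $X$.

The $G_0$-equivariant cohomology of the resolved sheaf is the cohomology of a parabolic subgroup with coefficients in the fibre. Consider the central one-parameter subgroup of the Levi factor that scales the quotient line. Its weights on the fibre are at least $e-c>0$, and its weights on the coordinate ring of the unipotent radical are non-negative. So this cohomology is zero.

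We now compute the same cohomology from (3). For $t\leq e$, the $t$th term contributes only $\mathcal K^e_t$, in degree $-t$, because all the modules involved have good filtrations. The terms with $e<t<e+n$ contribute nothing. For $t=e+n+j$ with $j\geq0$, the only cohomology of $\OO(e-t)$ is $\Gamma^j(U^*)\otimes\det U^*$, in degree $n-1$. This module has good filtration dimension at most $j$, by Lemma 3.1. So these terms contribute in degrees at most $-t+(n-1)+j=-e-1$. They cannot cancel homology of $\mathcal K^e$ in a degree $-t>-e$, and (2) follows.
\end{proof}

For a graded $A$-module $M$, let $t_i(M)$ be the supremum of the degrees occurring in $\Tor^A_i(M,F)$. Lemmas 5.1(ii) and 5.3 give the following.

\begin{corollary}
If $p>n$ then $t_0(C)\leq n(n+1)/2$. If $p>n+1$ then $t_1(C)\leq\delta(n)$ and $t_0(C_1)\leq\delta(n)$.
\end{corollary}

\section{The first and second fundamental theorems}

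\begin{proof}[Proof of Theorem 1.1]
We use induction on $n$. For $n=0$ we have $R=F$, and the kernel of $\phi$ is generated in degree $1=\delta(0)$. The hypotheses on $p$ for $n$ imply those for $n-1$.

(i) By induction $\rho\phi$ maps onto $R(n-1)^{Q(n-1)}$. Hence $R^G=\phi(A)+I_\rho$, and we have an exact sequence
$$0\to I_\rho\to R^G\to R(n-1)^{Q(n-1)}\to0.\eqno(1)$$
By Propositions 3.4 and 4.1, the $A$-module $I_\rho$ is a quotient of $C$. By Corollary 5.4 it is therefore generated in degrees at most $n(n+1)/2<\delta(n)$. In these degrees all invariants lie in $\phi(A)$, by Lemma 5.2. So $I_\rho\subseteq\phi(A)$, and $\phi$ is onto.

(ii) Now let $p>2n$, so that $p>n+1$. By Proposition 3.4, and Corollary 5.4 for $n$ and $n-2$, we have $t_0(\ker\tau)\leq\delta(n)$. Hence
$$t_1(\HH^0_\NN(R))\leq\max\big(t_1(C),t_0(\ker\tau)\big)\leq\delta(n).$$
By Proposition 4.1, $I_\rho$ is a direct summand of $\HH^0_\NN(R)$, so $t_1(I_\rho)\leq\delta(n)$. The last term of (1) has $t_1\leq\delta(n-1)$, by induction. Therefore $t_1(R^G)\leq\delta(n)$. Since $R^G=A/\ker\phi$, this says that $\ker\phi$ is generated in degrees at most $\delta(n)$. It is zero in smaller degrees, by Lemma 5.2.
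\end{proof}

\section{Double centralisers, annihilators and base change}

All our objects are defined over $\mathbb Z[1/2]$. We indicate a coefficient ring by a subscript.

\begin{proposition}
Let $B$ be a commutative ring in which $2$ and $(2n-2)!$ are invertible. Then $\phi_B:A_B\to R_B^G$ is surjective. Its kernel and image are free in each multidegree, with the same ranks as in characteristic $0$, and they commute with base change. If $(2n)!$ is invertible in $B$, then the kernel is generated in degree $\delta(n)$.
\end{proposition}

\begin{proof}
Let $D$ be obtained from $\mathbb Z$ by inverting $2$ and $(2n-2)!$. Fix a multidegree with respect to the $a$ vectors and $b$ covectors. The conditions for invariance under $G_0$ and $\g_1$ define a linear map $\psi$, and we get a complex of free $D$-modules of finite rank
$$X_0\xrightarrow{\ \phi\ }X_1\xrightarrow{\ \psi\ }X_2.$$
Here $X_0$ and $X_1$ are the relevant components of $A_D$ and $R_D$. Over any $D$-algebra the kernel of $\psi$ is the module of invariants.

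By Theorem 1.1(i), the ranks of $\phi$ and $\psi$ over any residue field have sum ${\rm rank}\,X_1$. Over $\mathbb Q$ neither rank is smaller, and their sum is at most ${\rm rank}\,X_1$. So both ranks are constant. As $D$ is a principal ideal domain, both maps have free cokernels, and the complex is exact at $X_1$. It is therefore split, and remains exact at $X_1$ after any base change. This proves the first two assertions.

Now invert $(2n)!$ as well. For $r\geq\delta(n)$, the product map
$$A_{r-\delta(n)}\otimes(\ker\phi)_{\delta(n)}\to(\ker\phi)_r$$
is onto over every residue field, by Theorem 1.1(ii). So it is onto, and stays onto after base change.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
Take $a=b=r$ and pass to the components of degree one in each vector and each covector. That of $R$ is $V^{\otimes r}\otimes(V^*)^{\otimes r}=\End(V^{\otimes r})$. That of $A$ has a basis of products $y_{1,\sigma(1)}\cdots y_{r,\sigma(r)}$, where $\sigma\in\Sym(r)$ and each $y$ is $x$ or $\theta$. Up to sign these correspond to the standard basis of $\Ser_r$, and $\phi$ becomes $\Phi_r$. So $\Phi_r$ is onto, by Proposition 7.1.

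The operators coming from $G_0$ and $\g_1$ supercommute with $\Ser_r$. After multiplying the odd ones by the parity operator, they commute with it. It follows that
$${\rm im}\,\Phi_r\subseteq\DEnd_{\Ser_r}(V^{\otimes r})\subseteq\End_G(V^{\otimes r}).$$
The outer terms are equal, and this proves (i).

In characteristic $0$, the algebra $\Ser_r$ is a product of simple superalgebras of dimensions $2^{2r-\ell(\lambda)}g_\lambda^2$, indexed by the strict partitions $\lambda$ of $r$. Those acting non-trivially on $V^{\otimes r}$ are the ones with $\ell(\lambda)\leq n$ \cite{S1}. So (ii) follows from Proposition 7.1.

For (iii), Proposition 7.1 shows that $\ker\Phi_r$ is spanned by certain products. Each is a multilinear relation of degree $\delta(n)$, in some of the vectors and covectors, multiplied by a multilinear monomial in the others. After permuting the vectors and the covectors, such a product becomes an element of $\ker\Phi_{\delta(n)}$ times a product of Clifford generators.
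\end{proof}

\begin{remark}\rm
For $p>2n+1$ the annihilator is generated by an idempotent. The only strict partition of $\delta(n)$ with more than $n$ parts is the staircase $(n+1,n,\ldots,1)$. Its bar lengths are at most $2n+1$, so by Schur's degree formula its characters have $p$-defect zero. The corresponding central idempotent of $\Ser_{\delta(n)}$ therefore has $p$-integral coefficients. By Theorem 1.2(ii),(iii), its reduction generates $\ker\Phi_r$ for all $r\geq\delta(n)$.
\end{remark}

\section{Example: small characteristic}

We show that duality does depend on the characteristic. As in \cite{CEKO}, we find a degree in which tensor space is faithful in characteristic $0$ but not in characteristic $p$.

We need the following results of \cite{BK}. For $N\geq r$, let $\mathcal Q$ be the superalgebra of $\Ser_r$-endomorphisms of the $r$th tensor power of the natural $Q(N)$-module. Let $\lambda$ be a partition of $r$ whose repeated parts are multiples of $p$. Then there is a simple $\mathcal Q$-supermodule $L(\lambda)$ of highest weight $\lambda$. Its $(1^r)$ weight space is non-zero if $\lambda_i-\lambda_{i+1}<p$ for all $i$. Also, for all $n$ and $r$, the modules for the superalgebra of $\Ser_r$-endomorphisms of $V^{\otimes r}$ are the polynomial $G$-modules of degree $r$. Thus $\End_G(V^{\otimes r})$ is the double centraliser.

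\begin{proposition}
Let $p\leq n$ and $r=p(n+2-p)+p(p-1)/2$. Then $\Phi_r$ is neither injective nor surjective. In particular $V^{\otimes r}$ does not have the double centraliser property.
\end{proposition}

\begin{proof}
The partition $\lambda=(p^{n+2-p},p-1,\ldots,2,1)$ of $r$ has $n+1$ parts, and $r<\delta(n)$ because $p\leq n$. Take $N\geq r$. Let $e\in\mathcal Q$ be the projection onto the $(1^r)$ weight space, which is the regular $\Ser_r$-module. Let $e'\in\mathcal Q$ be the projection onto $V^{\otimes r}$. Then $eL(\lambda)\neq0$. On the other hand $e'L(\lambda)=0$, since every weight of $L(\lambda)$ has at least $n+1$ non-zero entries.

The algebra $\Ser_r$ is self-injective. If $V^{\otimes r}$ were faithful, the regular module would be a summand of a sum of copies of $V^{\otimes r}$ and its parity shift. This would give $e\in\mathcal Qe'\mathcal Q$, a contradiction. So $\Phi_r$ is not injective.

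In characteristic $0$ the map $\Phi_r$ is injective, since $r<\delta(n)$. The dimension of a space of invariants cannot drop on reduction modulo $p$. Hence
$$\dim\End_G(V^{\otimes r})\geq\dim\Ser_r>\dim{\rm im}\,\Phi_r.\qedhere$$
\end{proof}

\begin{remark}\rm
In characteristic $3$, Theorem 1.2 and Proposition 8.1 show that Sergeev duality holds in all degrees if and only if $n\leq2$. The smallest case that they leave undecided is $Q(4)$ in characteristic $5$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BKN} B. D. Boe, J. R. Kujawa and D. K. Nakano, \emph{Cohomology and support varieties for Lie superalgebras}, Trans. Amer. Math. Soc. 362 (2010), 6551--6590.

\bibitem{BDM} C. Bowman, S. Doty and S. Martin, \emph{Integral Schur--Weyl duality for partition algebras}, Algebr. Comb. 5 (2022), 371--399.

\bibitem{BK} J. Brundan and A. Kleshchev, \emph{Projective representations of symmetric groups via Sergeev duality}, Math. Z. 239 (2002), 27--68.

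\bibitem{CEKO} K. Coulembier, P. Etingof, A. Kleshchev and V. Ostrik, \emph{Super invariant theory in positive characteristic}, arXiv:2211.11933.

\bibitem{DP} C. De Concini and C. Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. 21 (1976), 330--354.

\bibitem{D} S. Donkin, \emph{Double centralisers and annihilator ideals of Young permutation modules}, arXiv:2006.02344.

\bibitem{DS} M. Duflo and V. Serganova, \emph{On associated variety for Lie superalgebras}, arXiv:math/0509198.

\bibitem{FP} E. M. Friedlander and B. J. Parshall, \emph{Cohomology of Lie algebras and algebraic groups}, Amer. J. Math. 108 (1986), 235--253.

\bibitem{J} J. C. Jantzen, \emph{Representations of Algebraic Groups}, second edition, Amer. Math. Soc., 2003.

\bibitem{K} N. M. Katz, \emph{Nilpotent connections and the monodromy theorem}, Publ. Math. IH\'ES 39 (1970), 175--232.

\bibitem{M} A. Masuoka, \emph{Harish-Chandra pairs for algebraic affine supergroup schemes over an arbitrary field}, Transform. Groups 17 (2012), 1085--1121.

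\bibitem{Pa} A. E. Parker, \emph{On the good filtration dimension of Weyl modules for a linear algebraic group}, J. reine angew. Math. 562 (2003), 5--21.

\bibitem{Po} L. Positselski, \emph{Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence}, Mem. Amer. Math. Soc. 212 (2011), no. 996.

\bibitem{S1} A. N. Sergeev, \emph{The tensor algebra of the identity representation as a module over the Lie superalgebras $\mathfrak{Gl}(n,m)$ and $Q(n)$}, Math. USSR Sbornik 51 (1985), 419--427.

\bibitem{S2} A. N. Sergeev, \emph{An analog of the classical invariant theory for Lie superalgebras I, II}, Michigan Math. J. 49 (2001), 113--146 and 147--168.

\bibitem{T} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000), 1--43.

\bibitem{W} J. Weyman, \emph{Cohomology of Vector Bundles and Syzygies}, Cambridge University Press, 2003.

\bibitem{Z} A. N. Zubkov, \emph{Notes on the Duflo--Serganova functor in positive characteristic}, arXiv:2503.16143.

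\end{thebibliography}

\end{document}
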